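\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\NS}{\mathcal N}
\newcommand{\st}[1]{{}^*\!#1}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\FORR}{\textsf{FO+RR}}

\title{Verification of Recursive Parallel Systems with Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study programs that combine recursion, unboundedly many parallel processes, and resources that are consumed and refilled. We model them as pushdown Petri nets with counters that can be incremented and reset. We prove that the cost logic \FORR{} of Lang and L\"oding can be evaluated over the markings of such nets. In particular, bounded reachability between Presburger sets is decidable. This follows from a more general theorem: the negation-free first-order theory of the reachability relations of pushdown Petri nets, with Presburger predicates and with resource bounds as variables, is decidable for arbitrary quantifier alternation. A true sentence has a semilinear witness. A false sentence can be refuted from finitely many statements about gaps between orders of magnitude. Finally, we observe that negation and universal quantification over the stack each lead to undecidability.
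\end{abstract}

\section{Introduction}

Pushdown systems and Petri nets are two classical models of infinite-state verification. The first describes recursive control, and the second an unbounded number of anonymous processes. Their combination is the pushdown Petri net, or pushdown vector addition system. Its reachability problem was open for decades and was recently shown decidable by Guttenberg, Keskin and Meyer \cite{GKM}.

Resources turn reachability into a quantitative question. Lang and L\"oding \cite{LL} attached the counters of B-automata \cite{Col09} to prefix replacement systems. They asked whether a single resource bound suffices to reach a goal from all initial configurations. They expressed this \emph{bounded reachability problem} in a cost logic \FORR{}, and they evaluated the logic by means of automatic structures. Systems with parallelism are left open in their conclusion. Their method does not extend to such systems, because first-order logic with reachability is already undecidable for Petri nets \cite{Hack,DDMM}.

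We show that \FORR{} can nevertheless be evaluated on pushdown Petri nets with resources. The reason is that the logic has no negation. Our main result, Theorem~\ref{thm:main}, decides every sentence built from Presburger formulas and reachability atoms by conjunction, disjunction and both quantifiers. The resource bound is an ordinary variable, which can be quantified anywhere and compared with the markings.

The closest earlier results concern short quantifier prefixes. Existential sentences reduce to reachability. For nets without a stack, one can decide whether a semilinear set is included in a reachability set, which is a sentence of shape $\forall\exists$. This goes back to Hauschildt \cite{Hau} and Leroux \cite{Ler13}, and it extends to nested zero tests \cite{GCL}. Bounded reachability already has shape $\exists\forall\exists$. For pushdown Petri nets we know of no published decision procedure for sentences with quantifier alternation. The positive fragment shown undecidable in \cite{DDMM} is a different logic: its quantifiers range over reachable markings, so a universal quantifier uses reachability negatively.

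The proof rests on the well-quasi-order on runs due to Jan\v{c}ar \cite{Jan} and Leroux \cite{Ler11}, in its version for grammars \cite{LPSS}. It has two parts. The first part decides which directions of growth are available simultaneously at a run. There is no evident way to compare a run with a larger run inside a pushdown Petri net, since this takes zero tests at arbitrary stack heights. We replace the comparison by finite summaries. The second part handles alternation in a nonstandard model of the integers. It plays two notions of order of magnitude against each other: Archimedean classes and the skies of Puritz \cite{Pur}. Nonstandard methods were used for boundedness problems by Colcombet \cite{Col13}.

Section~\ref{sec:model} introduces the model and states the results. Section~\ref{sec:runs} collects the known facts on runs, and Section~\ref{sec:summaries} develops the summaries. Section~\ref{sec:logic} treats positive formulas and ends with the proof of the main theorem. Section~\ref{sec:limits} explains why its two restrictions are needed, and Section~\ref{sec:conclusion} concludes.

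\section{Resource Pushdown Petri Nets}\label{sec:model}

We extend the resource prefix replacement systems of \cite{LL} by places that hold tokens.

\begin{defi}
A \emph{resource pushdown Petri net} consists of a finite alphabet $\Sigma$, a number $d$ of places, a finite set $\Gamma$ of resource counters, and a finite set of rules
\[(u,v,a,f)\in\Sigma^+\times\Sigma^*\times\Z^d\times\{\mathtt n,\mathtt i,\mathtt r\}^\Gamma .\]
A configuration is a pair $(w,x)\in\Sigma^*\times\N^d$ of a stack and a marking. The rule leads from $(uw,x)$ to $(vw,x+a)$ if $x+a\in\N^d$. It leaves the counter $\gamma$ unchanged, increments it, or resets it to zero, according to $f(\gamma)$.
\end{defi}

The counters start at zero, and the cost of a path is the largest value they take. For regular sets $I,F\subseteq\Sigma^*$, let $\cost_{I,F}(x,y)\in\N\cup\{\infty\}$ be the least cost of a path from $I\times\{x\}$ to $F\times\{y\}$.

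For example, take the rules $(s,s,(-1,0),\mathtt i)$ and $(s,s,(0,-1),\mathtt r)$ with $I=F=\{s\}$. The first place holds jobs and the second holds refills. The cost of emptying $(x_1,x_2)$ is $\lceil x_1/(x_2+1)\rceil$. So costs are not Presburger definable even when the stack is not used.

\subsection{The Bounded Reachability Problem}

\begin{defi}
Let $A,B\subseteq\N^d$. We call $B$ \emph{boundedly reachable} from $A$ if there is $z\in\N$ such that every $x\in A$ has some $y\in B$ with $\cost_{I,F}(x,y)\le z$.
\end{defi}

In the example, $\{(0,0)\}$ is boundedly reachable from $\{x\mid x_1\le 3x_2\}$, but not from $\N^2$.

\subsection{Positive Formulas and the Logic FO+RR}

\emph{Positive formulas} have variables that range over $\Z$. Their atoms are arbitrary Presburger formulas and expressions $\cost_{I,F}(\bar x,\bar y)\le z$. Different atoms may refer to different nets, and a cost atom is false if an argument is negative. Atoms are combined by $\wedge,\vee,\exists,\forall$.

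\begin{thm}\label{thm:main}
It is decidable whether a given positive sentence is true.
\end{thm}

The logic \FORR{} has the same connectives. Its relations take values in $\N\cup\{\infty\}$, and it reads $\wedge,\vee,\forall,\exists$ as $\max,\min,\sup,\inf$. We interpret it over $\N$. The relations are the functions $\cost_{I,F}$ and the Presburger sets, the latter with value $0$ for true and $\infty$ for false.

\begin{cor}
For resource pushdown Petri nets, the value of an \FORR{} sentence is computable. In particular, bounded reachability between Presburger sets is decidable, and the least bound is computable.
\end{cor}
\begin{proof}
Restrict the quantifiers to $\N$ and replace each $\cost_{I,F}(\bar x,\bar y)$ by $\cost_{I,F}(\bar x,\bar y)\le z$. The resulting positive formula $\varphi(z)$ holds for $z\in\N$ exactly if the value is at most $z$. Decide whether $\varphi(z)$ holds for some $z\in\N$, and if so, search for the least one. Bounded reachability is finiteness of the value of
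$\forall\bar x\,\exists\bar y\,(\bar x\notin A\vee(\bar y\in B\wedge\cost_{I,F}(\bar x,\bar y)))$.
\end{proof}

Theorem~\ref{thm:main} also covers questions outside \FORR{}. Let $g$ be a Presburger function and $\varphi$ an \FORR{} formula. One can decide whether $\varphi\le g$ holds everywhere, and whether $\varphi$ is bounded on every set on which $g$ is bounded.

\section{Grammar Nets and Their Runs}\label{sec:runs}

It is convenient to replace the stack by a grammar.

\begin{defi}
A \emph{grammar net} with $d$ places and $r$ outputs is a context-free grammar with productions $X\to YZ$ and $X\to(a,o)$, where $a\in\Z^d$ and $o\in\Z^r$. A \emph{run} is a derivation tree from the start symbol in which the vectors $a$ at the leaves, summed from left to right, stay in $\N^d$ and end at $0$. The two \emph{markings} of a node are the partial sums before and after its subtree. The value $\val\rho$ of a run $\rho$ is the sum of its vectors $o$. The set of all values of a grammar net is a \emph{net set}.
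\end{defi}

Every context-free grammar over letters $(a,o)$ can be brought into this form. The next lemma uses standard simulations.

\begin{lem}\label{lem:closure}
Net sets include the Presburger sets and are effectively closed under union, product, intersection and integer linear images. The set $\{(x,y,z)\mid\cost_{I,F}(x,y)\le z\}$ is effectively a net set.
\end{lem}
\begin{proof}
Presburger sets are semilinear. Unions and images are immediate. For a product, run the two nets one after the other on disjoint places. For an intersection, also collect the positive and negative contributions to the difference of the outputs in further places, and cancel them in a final loop.

The rule sequences that rewrite a word of $I$ into a word of $F$ form a context-free language. An initial loop creates $x$ and puts $z$ tokens on a place $\mathit{free}_\gamma$ for every $\gamma\in\Gamma$. An increment moves a token from $\mathit{free}_\gamma$ to a place $\mathit{used}_\gamma$. At a reset, any number of tokens may be moved back. A final loop removes $y$ and empties the new places. The simulation is exact, because $\mathit{used}_\gamma$ is never below the value of $\gamma$ and can be kept equal to it.
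\end{proof}

We use two results of \cite{GKM}. Here $F^*$ is the set of all finite sums of elements of $F$.

\begin{thm}[see \cite{GKM}]\label{thm:gkm}\
\begin{enumerate}
\item[(i)] Emptiness of net sets is decidable.
\item[(ii)] Every net set $X$ is covered by finitely many linear sets $b_i+F_i^*$ with the following property. If $w\in F_i^*$ uses every element of $F_i$ at least once, then $b_i+nw\in X$ for all large $n$.
\end{enumerate}
\end{thm}

Part (ii) combines the deconstruction proposition and the iteration theorem in Sections 2 and 3 of the full version of \cite{GKM}. To apply them, record the positive and negative parts of the outputs in additional counters with source $0$ and target $\omega$. The sets $b_i+F_i^*$ are the linear images of the restrictions of the perfect components.

We write $\cone X$ for the set of non-negative rational combinations of $X$. Closures are taken over the reals. A closed cone is \emph{polyhedral} if finitely many integer vectors generate it. Recall that a convex rational cone contains all rational points in the relative interior of its closure.

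\begin{lem}\label{lem:cones}
If a net set $X\subseteq\Z^r$ is closed under positive integer multiples, then the closure of $\cone X$ is polyhedral. If $X$ is a monoid, then $\cone X\cap\Z^r$ is a Presburger set.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:gkm}(ii), the closure contains every $F_i$. Conversely, infinitely many multiples of each $x\in X$ lie in one set $b_i+F_i^*$, so $x\in\cone F_i$. Hence the sets $F_i$ generate the closure.

If $X$ is a monoid, $\cone X$ consists of the rational points in the relative interior of its closure and of the cones of the intersections of $X$ with the proper faces. These intersections are net sets and monoids of smaller dimension, so induction applies.
\end{proof}

A run $\rho$ \emph{embeds} into a run $\sigma$, written $\rho\le\sigma$, if $\sigma$ arises by inserting above every node $\nu$ of $\rho$ a possibly empty context $C_\nu$ as follows. The root and the hole of $C_\nu$ carry the nonterminal of $\nu$, and their markings in $\sigma$ are at least the markings of $\nu$ in $\rho$. We call the two differences the \emph{top surplus} and the \emph{bottom surplus}. The node at the hole is the \emph{image} of $\nu$.

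\begin{thm}[see \cite{LPSS}]\label{thm:wqo}
Embedding is a well-quasi-order on runs. If $\rho\le\sigma_1,\sigma_2$, there is a run $\tau\ge\sigma_1,\sigma_2$ with $\val\tau=\val\sigma_1+\val\sigma_2-\val\rho$.
\end{thm}

We need the proofs as well. The first claim is Kruskal's theorem, where a node is labelled with its production, its markings and those of its children. So it remains true for runs with one flagged node, with flags mapped to flags. The run $\tau$ is the \emph{amalgam} of $\sigma_1$ and $\sigma_2$ over $\rho$. It stacks the two contexts above each node. The upper context is raised by the top surplus of the lower one, and the lower by the bottom surplus of the upper one. Thus surpluses add up.

The \emph{pumps} of $\rho$ form the set $P_\rho=\{\val\sigma-\val\rho\mid\sigma\ge\rho\}$. By amalgamation, $P_\rho$ is a monoid, and $\rho\le\sigma$ implies $P_\rho\subseteq P_\sigma$. For finite $F\subseteq P_\rho$ we call $\val\rho+F^*$ a \emph{certified linear set}. These sets are contained in the net set and can be enumerated.

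For subspaces $W\subseteq V\subseteq\Q^r$ define
\[
K(\rho,V,W)=\bigcup\{\cone(P_\sigma\cap W)\mid\sigma\ge\rho,\ \val\sigma-\val\rho\in V\}.
\]
The union is directed, so it is a convex cone. Amalgamation also shows that
\begin{equation}\label{eq:K}
\rho\le\rho'\ \Longrightarrow\ K(\rho,V,W)\subseteq K(\rho',V,W),
\end{equation}
with equality if $\val\rho'-\val\rho\in V$.

The last lemma of this section deals with divisibility. Given subspaces $V_1\supsetneq\dots\supsetneq V_{k+1}=0$, a bar denotes the image in $V_j/V_{j+1}$. We fix a norm on each quotient.

\begin{lem}\label{lem:fill}
Let $\sigma$ be a run such that the image of $P_\sigma\cap V_j$ spans $V_j/V_{j+1}$ for all $j$. There is $m\ge1$ such that each group $\Lambda_j=V_j\cap m\Z^r$ is generated by a finite set $F_j^0\subseteq P_\sigma$.

For finite $F$ with $F_j^0\subseteq F\subseteq\Lambda_j$ there is a constant $C(F)$ with the following property. Let $z\in\Lambda_j$, and let $\cone\bar F$ contain the ball of radius $C(F)$ around $\bar z$. Then $z$ is congruent modulo $V_{j+1}$ to a sum of at most $C(F)(1+\|\bar z\|)$ elements of $F$.
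\end{lem}
\begin{proof}
The monoid $P_\sigma\cap V_j$ spans $V_j$. So for a suitable $m$, every $z\in\Lambda_j$ is a difference $p-p'$ of two of its elements. Then $z=(p+(m-1)p')-mp'$ is a difference of two pumps in $\Lambda_j$.

For the second claim, write $\bar z-c\sum\bar F$ as a non-negative combination of linearly independent elements of $\bar F$, and round the coefficients down. The remainder lies in a finite subset of $\bar\Lambda_j$ that does not depend on $c$. For large $c$, each element of this subset is an integer combination of $\bar F$ with coefficients at least $-c$. Choose $C(F)$ accordingly.
\end{proof}

\section{Summarizing Pumps}\label{sec:summaries}

Reachability concerns one run, whereas a pump relates two. The contexts of a pump may borrow tokens from the smaller run, but must return them before the next node of that run. In this section we remove the need to check this. Borrowing turns out to be either bounded or free. Fix a grammar net.

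\begin{lem}\label{lem:bound}
Let $A$ be an affine subspace of $\Q^r$. There is $B\ge1$ with the following property. For every $N$, every run $\sigma$ with value in $A$ embeds into a run with value in $A$ so that each marking entry of $\sigma$ that is at least $B$ becomes at least $N$ at the image of its node.
\end{lem}
\begin{proof}
Call an entry at a node of such a run \emph{rigid} if no embedding into a run with value in $A$ increases it. Suppose rigid entries take unbounded values. Choose runs with one flagged node each, at which the same entry is rigid and strictly increases along the sequence. One of these flagged runs embeds into a later one, which contradicts rigidity. So some $B$ exceeds all rigid entries. For each entry of $\sigma$ that is at least $B$, choose an embedding that increases it. Amalgamate $N$ copies of each.
\end{proof}

Given $B\geq 1$, a \emph{type} is a triple $\theta=(c,X,c')$ with a nonterminal $X$ and $c,c'\in\{0,\dots,B-1,\omega\}^d$. A \emph{loop} of type $\theta$ is a context from $X$ to $X$ that meets two conditions. In each place $i$ with $c_i\ne\omega$, the leaves to the left of the hole lead from $c_i$ back to $c_i$ without going negative. The same holds for the leaves to the right of the hole and $c'$.

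The \emph{effect} of a loop is the triple of the total update on the left, the total update on the right, and the total output. The effects of type $\theta$ form a monoid $M_\theta$. It is effectively a net set, because the two sides can be simulated on disjoint places.

\begin{defi}
A \emph{summary} consists of a number $B\geq 1$ and Presburger sets $E_\theta\supseteq M_\theta$ for all types. It is \emph{exact} for $A$ if $B$ is as in Lemma~\ref{lem:bound} and each $E_\theta$ is the set of integer points of $\cone M_\theta$.

An \emph{abstract pump} at a run $\sigma$ chooses at some nodes a type $\theta=(c,X,c')$ and a triple $(a,a',o)\in E_\theta$. The node must carry $X$ and have markings at least $c,c'$, where $\omega$ is read as $B$. We traverse the tree depth first, adding $a$ on entering such a node and $a'$ on leaving it. This \emph{running sum} must stay in $\N^d$ and end at $0$. The value of the abstract pump is the sum of the vectors $o$.
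\end{defi}

Being a summary is decidable by Lemma~\ref{lem:closure} and Theorem~\ref{thm:gkm}(i). Exact summaries exist by Lemma~\ref{lem:cones}. We never need to recognize them.

\begin{lem}\label{lem:summary}
Fix a summary and a number $k$.
\begin{enumerate}
\item[(i)] The tuples $(\val\sigma,u_1,\dots,u_k)$, where the $u_j$ are values of abstract pumps at $\sigma$, effectively form a net set. This remains true if we require $\sigma\ge\rho$ for a given run $\rho$.
\item[(ii)] Any $u_1,\dots,u_k\in P_\sigma$ are values of abstract pumps at some $\sigma'\ge\sigma$ with $\val\sigma'=\val\sigma+2B\sum_j u_j$.
\item[(iii)] Let the summary be exact for $A$, let $\val\sigma\in A$, and let $u_1,\dots,u_k$ be values of abstract pumps at $\sigma$. Then $u_1,\dots,u_k\in\cone P_{\sigma'}$ for some $\sigma'\ge\sigma$ with value in $A$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Use $d$ new places for each running sum. A lower bound on a marking is tested by subtracting and adding it. Write $E_\theta$ as a finite union of linear sets, each contained in one closed orthant. A linear grammar wrapped around the node generates the base and the periods, with the left parts before the node and the right parts after it. Within an orthant, all partial sums are monotone in each place. So they are non-negative whenever the first and the last one are. To require $\sigma\ge\rho$, let the nonterminals guess the roots and holes of the finitely many contexts $C_\nu$, and test the lower bounds there.

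(ii) Choose an embedding for each $u_j$, with contexts $C^j_\nu$, and let $\sigma'$ be the amalgam of $2B$ copies of each. For nonempty $C^j_\nu$, consider the node of $\sigma'$ between its $B$-th and $(B+1)$-th copy. Its markings exceed those of $\nu$ by at least $B$ times the sum of the top and bottom surplus of $C^j_\nu$. Let $\theta$ be given by these markings, with entries $\ge B$ replaced by $\omega$. In the remaining entries both surpluses vanish, so $C^j_\nu$ is a loop of type $\theta$. Choose its effect at this node. The running sum then passes through the surpluses of the $j$-th embedding, so it stays in $\N^d$ and ends at $0$.

(iii) Multiply all chosen triples by a common factor $N$ so that they become effects of loops. By Lemma~\ref{lem:bound}, embed $\sigma$ into $\sigma'$ so that the entries $\ge B$ become larger than anything these loops consume. Insert the loops of the $j$-th abstract pump above the images of their nodes. Outside the loops, the markings are those of $\sigma'$ plus $N$ times the running sum. Inside a loop, the places marked $\omega$ are large enough, and the others stay non-negative by the definition of a loop. We obtain a run above $\sigma'$, and hence $Nu_j\in P_{\sigma'}$.
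\end{proof}

The following two consequences are all that we use later.

\begin{prop}\label{prop:poly}
The closure of every cone $K(\rho,V,W)$ is polyhedral.
\end{prop}
\begin{proof}
Take an exact summary for $A=\val\rho+V$. Let $Y$ consist of those values in $W$ that belong to abstract pumps at runs $\sigma\ge\rho$ with $\val\sigma\in A$. By Lemma~\ref{lem:summary}(i), $Y$ is a net set, and it is closed under positive multiples. Parts (ii) and (iii) give $\cone Y=K(\rho,V,W)$. Now apply Lemma~\ref{lem:cones}.
\end{proof}

\begin{prop}\label{prop:nopumps}
Given a grammar net and $k$ finite systems of homogeneous linear equations and strict inequalities, it is semi-decidable that no run has pumps $u_1,\dots,u_k$ solving the respective systems.
\end{prop}
\begin{proof}
Enumerate the summaries, and test whether the net set from Lemma~\ref{lem:summary}(i) contains no such solution. By part (ii), every successful test is sound. By part (iii), an exact summary for $A=\Q^r$ succeeds if there are no such pumps.
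\end{proof}

\section{Positive Formulas and Orders of Magnitude}\label{sec:logic}

From now on, positive formulas may use arbitrary net sets as atoms. We write the proofs for one net set $R$ with a fixed grammar net. Several sets are treated in the same way, each with its own runs.

\subsection{Scales and Patterns}

Let $\NS$ be an elementary extension of $\Z$, equipped with all relations and functions, that is saturated for sets of $2^{\aleph_0}$ formulas. Runs, vectors and finite sets are coded by integers, and $\st X$ denotes the interpretation of $X$ in $\NS$. We omit the star on subspaces and on the notions of Section~\ref{sec:runs}. By \emph{transfer}, all first-order facts about these notions hold in $\NS$. Standard numbers are called \emph{finite}, and the others \emph{infinite}. We write $x\equiv x'$ for congruence modulo all standard positive integers.

A \emph{scale} on a model of Presburger arithmetic is a total preorder $\preceq$ with three properties: $|u|\le|v|$ implies $u\preceq v$; we have $2u\preceq u$; and the lowest class consists of the standard integers. The classes are called \emph{levels}. We use two scales on $\NS$.
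\begin{itemize}
\item In the \emph{Archimedean scale}, $u\preceq v$ if $|u|\le n(|v|+1)$ for a standard $n$.
\item In the \emph{sky scale}, $u\lesssim v$ if $|u|\le f(|v|)$ for a standard function $f$. We write $u\ll v$ if $v\lesssim u$ fails.
\end{itemize}
By saturation, the levels of both scales are densely ordered and have no maximum. Rational numbers are compared by their absolute values. For any other object $a$, the notation $a\lesssim s$ refers to its code.

We use two principles without further comment. If an object with some first-order property exists and the parameters are $\lesssim s$, then there is such an object $\lesssim s$, since the least code is a standard function of the parameters. Moreover, given an integer $y$ and an infinite $s$, every rational number is within an error $\ll s$ of some integer $y'\equiv y$.

A \emph{form} is a linear form with standard integer coefficients. Fix a scale and a point $x$ with $r$ coordinates. The level of a form $h$ is the level of $h(x)$. The forms up to a given level form a pure subgroup. So $x$ has finitely many infinite levels, which we number $1,\dots,k$, and we call the finite level $0$. Let $V_j\subseteq\Q^r$ be the common kernel of the forms of level below $j$. Then $V_1\supsetneq\dots\supsetneq V_{k+1}=0$. A basis of the forms adapted to the levels gives a decomposition
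\begin{equation}\label{eq:dec}
x=x_0+v_1+\dots+v_k .
\end{equation}
Here $x_0$ is standard, and $v_j$ is an integer vector in $V_j$ whose norm has level $j$. For a form $h$ of level $j\geq 1$, the difference $h(x)-h(v_j)$ has lower level.

Let $H_n$ be the set of forms with coefficients in $[-n,n]$. The \emph{$n$-pattern} of $x$ records $x$ modulo $n!$ and, for the values $h(x)$ with $h\in H_n$, their signs, their order by levels, and the exact value if it is finite. Patterns are standard objects, so we can compare them across models and scales. By quantifier elimination, the truth of a Presburger formula is determined by the $n$-pattern for some $n$.

\begin{lem}\label{lem:extend}
For every $n$ and all sufficiently large $n'$ the following holds. Let $p$ and $p'$ be points with the same $n'$-pattern in two scaled models, and let $y$ be an element of the first. Let the infinite levels of the second model be densely ordered without maximum. Assume one of the following.
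\begin{enumerate}
\item[(a)] The second model has no least infinite level.
\item[(b)] No form in $H_n$ has at $(p,y)$ an infinite value whose level is strictly below all infinite values $h(p)$, $h\in H_{n'}$.
\end{enumerate}
Then there is $y'$ such that $(p,y)$ and $(p',y')$ have the same $n$-pattern.
\end{lem}
\begin{proof}
Put $\alpha=n!$. Each form in $H_n$ that involves $y$ is a rational multiple of some $\alpha y-\ell(p)$. Let $H_{n'}$ contain these forms $\ell$ and their differences, and let $\alpha^2$ divide $n'!$. Choose $\ell_0$ among them so that $\delta=\alpha y-\ell_0(p)$ has least absolute value. If $\delta$ is finite, define $y'$ by $\alpha y'=\ell_0(p')+\delta$.

Otherwise each of the relevant values is $\delta+D$, where $D=(\ell_0-\ell)(p)$. By minimality, $D$ is zero, has the sign of $\delta$, or satisfies $|D|\ge2|\delta|$. So $\delta+D$ has the larger of the two levels, and its sign is determined by the signs of $\delta$ and $D$.

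Choose $\delta'$ with the sign of $\delta$ and the same residue modulo $\alpha^2$. Let its level have the same position among the values $h(p')$, $h\in H_{n'}$, as that of $\delta$ among the values $h(p)$. The assumptions provide such a level. After dividing by a standard constant and restoring the residue, we have $2|\delta'|\le|D'|$ for all corresponding differences $D'$ of the opposite sign. Define $y'$ by $\alpha y'=\ell_0(p')+\delta'$.
\end{proof}

The well-quasi-order enters through the following observation.

\begin{lem}\label{lem:below}
For a run $\rho$ in $\NS$ and a finite set $H$ of forms, there is a run $\rho'\le\rho$ whose value agrees with $\val\rho$ on $H$ and which satisfies $\rho'\lesssim\max_{h\in H}|h(\val\rho)|$.
\end{lem}
\begin{proof}
The runs with prescribed values on $H$ have a finite basis, which is a standard function of these values. Apply transfer.
\end{proof}

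\subsection{Dilations}

We show that sets defined by positive formulas are closed under stretching the levels of a point. In this subsection, levels refer to the sky scale. Given a point, $s_j$ denotes a positive number of its level $j$, and $s_0=0$.

\begin{defi}
A point $x'$ is a \emph{dilation} of $x\in\NS^r$ if $x'\equiv x$, if $h(x')=h(x)$ for all forms of level $0$, and if there are positive rational factors $\lambda_1\le\dots\le\lambda_k$ with $\lambda_j\gg s_j$ such that
\[ h(x')/\lambda_j-h(x)\ll s_j\qquad\text{for every form $h$ of level $j\geq 1$.}\]
We put $\lambda_0=1$.
\end{defi}

The error term is the difficulty in the next lemma. For instance, a point of $\{(x,y,z)\in\N^3\mid y\le xz\}$ may lie on the face $y=zx$, where $z$ is infinite but $z\ll x$. An error in $y$ is then absorbed only because the lower level $z$ is stretched too.

\begin{lem}\label{lem:dilatom}
Every dilation $x'$ of a point $x\in\st R$ belongs to $\st R$.
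\end{lem}
\begin{proof}
Start with a run $\rho_k\lesssim s_k$ of value $x$. Lemma~\ref{lem:below} gives runs $\rho_0\le\dots\le\rho_k$ with $\rho_j\lesssim s_j$ and $\val\rho_j\in x+V_{j+1}$. Put $u_j=\val\rho_j-\val\rho_{j-1}\in V_j$. For a form $h$ of level $j$ we have $h(u_j)-h(x)\lesssim s_{j-1}$.

For $i<j$, let $K_{ij}(\sigma)$ be the closure of the image of $K(\sigma,V_{i+1},V_j)$ in $V_j/V_{j+1}$. By Proposition~\ref{prop:poly} it is polyhedral. Its integer generators and facet forms are standard functions of $\sigma$. The run $\rho_{j-1}$ witnesses $\bar u_j\in K_{ij}(\rho_i)$. We call a vector \emph{deep} in a cone in $V_j/V_{j+1}$ if the cone contains a ball around it whose radius has level $j$.

\emph{Step 1: the standard level.} The cone $K_{0j}(\rho_0)$ is standard, and every nonzero standard form on $V_j/V_{j+1}$ has level $j$ at $\bar u_j$. So the cone has full dimension, and $\bar u_j$ is deep in it. Hence some standard $\sigma\ge\rho_0$ with value in $x+V_1$ satisfies the hypothesis of Lemma~\ref{lem:fill}. Take $m$ and $F^0_j$ from that lemma.

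By transfer from $\rho_k$, there is a standard run above $\rho_0$ whose value lies in $x+V_1$ and is congruent to $x$ modulo $m$. Let $\sigma_0$ be its amalgam with $m$ copies of $\sigma$ over $\rho_0$. Its value has the same two properties.

\emph{Step 2: making all levels deep.} For $0<i<k$ we construct $\sigma_i\ge\sigma_{i-1},\rho_i$ such that
\[
\sigma_i\lesssim s_i,\qquad \val\sigma_i-\val\sigma_{i-1}\in\Lambda_i,\qquad \bar u_j\text{ is deep in }K_{ij}(\sigma_i)\text{ for all }j>i .
\]
The last property holds for $i=0$ by Step 1 and \eqref{eq:K}.

Let $\sigma'$ be the amalgam of $\sigma_{i-1}$ and $m$ copies of $\rho_i$ over $\rho_{i-1}$. Fix $j>i$. By \eqref{eq:K},
\[\bar u_j\in K':=K_{ij}(\sigma')\subseteq K:=K_{i-1,j}(\sigma')=K_{i-1,j}(\sigma_{i-1}).\]
Write $\bar u_j=\sum_a t_ag_a$ with $t_a\ge0$, where the generators $g_a$ of $K'$ form a set $\lesssim s_i$. Every facet form $h$ of $K$ has $h(\bar u_j)\gtrsim s_j$, since $\bar u_j$ is deep in $K$. Put
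\[
T=\frac{\min_h h(\bar u_j)}{1+\max_h\sum_a h(g_a)},\qquad w=\sum_{a:\,t_a\ge T}g_a ,
\]
or $T=s_j$ if $K$ has no facets. Then $T\gtrsim s_j$, $w\lesssim s_i$ and $\bar u_j-Tw\in K'$. Moreover $h(w)>0$ for every facet form, so $w$ is interior to $K$.

Hence some $\sigma''\ge\sigma'$ with $\val\sigma''-\val\sigma'\in V_i$ has $w$ in the interior of the image of $\cone(P_{\sigma''}\cap V_j)$. We may assume that the difference lies in $\Lambda_i$, by taking $m$ copies, and that $\sigma''\lesssim s_i$. Let $\sigma_i$ be the amalgam of these runs over $\sigma'$ for all $j>i$. Then $K_{ij}(\sigma_i)$ contains $K'$ and a ball of radius $\varepsilon$ around $w$, where $1/\varepsilon\lesssim s_i$. So it contains the ball of radius $T\varepsilon\gtrsim s_j$ around $\bar u_j$.

\emph{Step 3: reaching $x'$.} Note that $K_{j-1,j}(\sigma_{j-1})$ is the closure of the image of $\cone(P_{\sigma_{j-1}}\cap V_j)$. Indeed, if $u$ is a pump of a run reached from $\sigma_{j-1}$ by a pump $u'$, then $u'+nu\in P_{\sigma_{j-1}}$ for all $n$.

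Put $\sigma_k=\sigma_{k-1}$ and $\tau_0=\sigma_0$. We construct $\tau_j\ge\sigma_j$ with
\[\val\tau_j-x'\in V_{j+1}\cap m\Z^r\qquad\text{and}\qquad\|\val\tau_j\|/\lambda_j\lesssim s_j .\]
Let $\tau'$ be the amalgam of $\tau_{j-1}$ and $\sigma_j$ over $\sigma_{j-1}$, and let $z=x'-\val\tau'\in\Lambda_j$. Since $\lambda_j\ge\lambda_{j-1}$ and $\lambda_j\gg s_j$, we have $\|\val\tau'\|/\lambda_j\ll s_j$. By the definition of a dilation, $\|\bar z/\lambda_j-\bar u_j\|\ll s_j$. So $\bar z/\lambda_j$ is deep in $K_{j-1,j}(\sigma_{j-1})$.

Consequently there is a set $F\lesssim s_j$ with $F_j^0\subseteq F\subseteq P_{\sigma_{j-1}}\cap\Lambda_j$ such that $\cone\bar F$ contains the unit ball around $\bar z/\lambda_j$. As $\lambda_j\gg C(F)$, Lemma~\ref{lem:fill} applies to $z$. It yields pumps that we add to $\tau'$ to obtain $\tau_j$, and it bounds their number as required. Finally, $\val\tau_k=x'$.
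\end{proof}

\begin{lem}\label{lem:dilext}
Let $p'$ be a dilation of $p$. For every $y$ there is $y'$, and for every $y'$ there is $y$, such that $(p',y')$ is a dilation of $(p,y)$.
\end{lem}
\begin{proof}
We first give a criterion. Let $g=\alpha y-\ell(p)$, with $\alpha\ne0$, have least level at $(p,y)$ among the forms that involve $y$. Put $\delta=g(p,y)$ and $\delta'=g(p',y')$. Suppose $y'\equiv y$, and suppose that one of the following holds:
\begin{itemize}
\item $\delta=\delta'$ is finite;
\item $\delta$ is infinite and $\delta'/\lambda-\delta\ll\delta$. Here $\lambda=\lambda_j$ if $\delta$ has level $j$ of $p$. If $\delta$ has a new level, then $\lambda\gg\delta$ is a factor that keeps the sequence of factors monotone.
\end{itemize}
Then $(p',y')$ is a dilation of $(p,y)$. Indeed, each form that involves $y$ is a multiple of $g+h$ for a rational form $h$ in $p$. By minimality, its level is the larger of the two levels. A summand of that level meets the required estimate. A summand of lower level contributes only to the error, because the factors are monotone.

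Given $y$, choose $g$ of least level. If $\delta$ is finite, solve $g(p',y')=\delta$, which is possible as $p'\equiv p$. Otherwise choose an admissible $\lambda$. For a new level it exists, since the next factor is $\gg\delta$. Then choose $y'\equiv y$ with $\delta'$ equal to $\lambda\delta$ up to an error $\ll\delta$.

Now let $y'$ be given. Let $A_j$ be the set of numbers $u$ such that $u/\lambda_j$ has level $j$. By absolute value, $A_0<A_1<\dots<A_k$. These sets, the gaps between them, and the part above $A_k$ divide $\NS$ into finitely many ordered classes. Choose $g$, among the forms that involve $y$, so that $\delta'=g(p',y')$ lies in the least possible class.

If $\delta'\in A_0$, solve $g(p,y)=\delta'$.

If $\delta'\in A_j$ with $j\ge1$, choose $y\equiv y'$ with $\delta-\delta'/\lambda_j\ll s_j$. For $h$ of level at most $j$, minimality gives $(g+h)(p',y')\in A_j$. So $(g+h)(p,y)$ has level $j$, and $g$ has least level at $(p,y)$.

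In the remaining case $\delta'/\lambda_j\gg s_j$ and, if $j<k$, also $\delta'/\lambda_{j+1}\ll s_{j+1}$. If $j<k$ and $\delta'/\lambda_{j+1}\gg s_j$, put $\lambda=\lambda_{j+1}$. Otherwise choose $\eta>0$ with $s_j\ll\eta\ll\delta'/\lambda_j$ and, if $j<k$, with $\eta\ll s_{j+1}$. Then put $\lambda=|\delta'|/\eta$. In both cases $\lambda$ fits between $\lambda_j$ and $\lambda_{j+1}$, while $\delta'/\lambda$ has a new level just above $j$ and is $\ll\lambda$. Choose $y\equiv y'$ with $\delta-\delta'/\lambda\ll\delta'/\lambda$. The criterion applies.
\end{proof}

\begin{prop}\label{prop:dil}
If a positive formula defines $X\subseteq\Z^r$, then $\st X$ is closed under dilations.
\end{prop}
\begin{proof}
Dilations preserve signs, residues and finite values of forms, and hence Presburger formulas. They pass to tuples of coordinates, so Lemma~\ref{lem:dilatom} covers the atoms $R$. The connectives are immediate. The two directions of Lemma~\ref{lem:dilext} handle $\exists$ and $\forall$.
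\end{proof}

\subsection{Gap Statements}

We now describe the facts from which false sentences will be refuted. The language consists of Presburger arithmetic, the predicate $R$, and a relation $\preceq$ with strict part $\prec$.

\begin{defi}
Let $S$ be a Presburger set, and let $G_1,\dots,G_k$ be nonempty finite sets of forms, $k\ge1$. The associated \emph{gap statement} says that no $x\in R\cap S$ satisfies
\[ h(x)>0\ \text{ and }\ h'(x)\prec h(x)\qquad\text{for all }h'\in G_i,\ h\in G_j,\ i<j .\]
It is \emph{valid} if it holds in $(\NS,\lesssim,\st R)$.
\end{defi}

\begin{lem}\label{lem:gap}
If a gap statement is not valid, then some standard run with value in $S$ has pumps $u_2,\dots,u_k$ such that $u_j$ vanishes on $G_1,\dots,G_{j-1}$ and is positive on $G_j$. The valid gap statements can be enumerated.
\end{lem}
\begin{proof}
Let the value $x$ of a run $\rho_k$ in $\NS$ violate the statement. Lemma~\ref{lem:below} gives $\rho_1\le\dots\le\rho_k$ such that, for $j<k$, the run $\rho_j$ agrees with $x$ on $G_1,\dots,G_j$ and is $\ll h(x)$ for all $h\in G_{j+1}$. The differences $\val\rho_j-\val\rho_{j-1}$ are pumps of $\rho_k$ of the required kind. Transfer gives a standard run with such pumps.

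Now use a grammar net for $R\cap S$ instead. If a run $\rho$ of this net has such pumps, then $\val\rho+\sum_jN_ju_j$ violates the statement whenever $0\ll N_2\ll\dots\ll N_k$. So validity is equivalent to the absence of such a run, which is semi-decidable by Proposition~\ref{prop:nopumps}.
\end{proof}

Let $\mathcal T$ be the theory with the following axioms:
\begin{itemize}
\item the axioms of Presburger arithmetic;
\item $\preceq$ is a total preorder whose classes are densely ordered without maximum;
\item $|u|\le|v|$ implies $u\preceq v$, and $2u\preceq u$, and $1\preceq0$;
\item all valid gap statements.
\end{itemize}
The axioms are recursively enumerable, and $(\NS,\lesssim,\st R)$ is a model. In another model $M$, the lowest class of $\preceq$ may contain nonstandard elements. We turn $\preceq$ into a scale by splitting the standard integers off this class. Patterns in $M$ refer to this scale. Its infinite levels are densely ordered without maximum, but there may be a least one.

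Let $L$ be the union of the sets $\st S$, where $S$ ranges over the standard finite unions of certified linear sets of $R$. We write $(\NS,L)$ for the structure that interprets $R$ by $L$. For a positive formula $\psi$,
\begin{equation}\label{eq:compact}
(\NS,L)\models\psi(x)\iff(\NS,\st S)\models\psi(x)\text{ for some such }S .
\end{equation}
This follows by induction, using saturation for $\forall$ and the fact that the sets $S$ form a directed family. In particular, truth in $(\NS,L)$ depends only on the Archimedean patterns of $x$. Since $L\subseteq\st R$, it implies truth in $(\NS,\st R)$.

\begin{prop}\label{prop:key}
Let $\psi$ be positive, let $M$ be an $\omega$-saturated model of $\mathcal T$, and let $M\models\psi(x)$. There is $n$ such that $(\NS,L)\models\psi(x')$ for every $x'$ whose Archimedean $n$-pattern is the $n$-pattern of $x$.
\end{prop}
\begin{proof}
We use induction on $\psi$, for all $M$ simultaneously. Presburger formulas, conjunction and disjunction are immediate. Existential quantification follows from Lemma~\ref{lem:extend}(a). It remains to treat the atom $R$ and universal quantification.

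\medskip\noindent\textbf{The atom $R$.}
Let $M\models R(x)$, and decompose $x$ as in \eqref{eq:dec}. If $k=0$, then $x$ is standard. The gap statement that $R\cap\{x\}$ is empty fails in $M$, so it is not valid. Hence $x\in R\subseteq L$.

Let $k\ge1$, and let $n$ be so large that $H_n$ contains the adapted basis. Let $H_n^0$ be its forms of level $0$, and let $H_n^j$ be its forms of level $j$ that are positive at $x$. For standard $t$, let $S_t$ consist of the points of $x_0+V_1$ that are congruent to $x$ modulo $n!$ and at least $t$ on $H^1_n$. The point $x$ violates the gap statement for $S_t$ and $H^0_n\cup H_n^1,H_n^2,\dots,H_n^k$. So that statement is not valid.

Lemma~\ref{lem:gap} gives, for every $t$, a run with value in $S_t$ and with pumps in $V_j$ that are positive on $H_n^j$, for $j\ge2$. By Theorem~\ref{thm:wqo}, one of these runs embeds into another with strictly larger values on $H^1_n$. This supplies a pump for $j=1$ as well. We obtain a run $\rho_n$ whose value lies in $x_0+V_1$ and is congruent to $x$ modulo $n!$. It has pumps $u_{n,j}\in V_j$ that are positive on $H_n^j$, for all $j\geq 1$.

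Some run $\rho$ in this sequence embeds into infinitely many $\rho_n$. Let $K_j$ be the closure of the image of $K(\rho,V_1,V_j)$ in $V_j/V_{j+1}$. It is polyhedral and contains infinitely many $\bar u_{n,j}$. Consider a form of level $j$ that is non-negative on $K_j$. It must be positive at $x$, for otherwise its negative lies in $H_n^j$ for all large $n$. Hence $K_j$ has full dimension, and its facet forms, extended to $\Z^r$, are positive at $x$.

Choose $\sigma\ge\rho$ with value in $x_0+V_1$ that satisfies the hypothesis of Lemma~\ref{lem:fill}, and take $m$ and $F_j^0$ from that lemma. Fix $n$ such that $\rho_n\ge\rho$, the number $m$ divides $n!$, and $H_n$ contains all the facet forms. Let $\sigma_0$ be the amalgam of $\rho_n$ and $m$ copies of $\sigma$ over $\rho$.

Let $x'$ have the $n$-pattern of $x$ in the Archimedean scale. The basis forms of level $j$ assign to $x'$ a vector in $V_j/V_{j+1}$. The facet forms of $K_j$ are positive at $x'$ and have the same Archimedean level as this vector. So the standard part of its direction is interior to $K_j$. We can therefore choose a standard run $\sigma_1\ge\sigma_0$ with $\val\sigma_1-\val\sigma_0\in\Lambda_1$ and standard finite sets $F_j$ with $F_j^0\subseteq F_j\subseteq P_{\sigma_1}\cap\Lambda_j$, such that this direction is interior to the cone of $\bar F_j$.

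Start with $z=x'-\val\sigma_1\in\Lambda_1$. For $j=1,\dots,k$, use Lemma~\ref{lem:fill} to subtract elements of $F_j$ so that the remainder lies in $V_{j+1}$. The amount subtracted has level at most $j$. It therefore does not change the standard directions at higher levels, and the lemma applies again. In the end nothing remains. Thus $x'$ lies in the extension of the certified linear set $\val\sigma_1+(\bigcup_jF_j)^*$.

\medskip\noindent\textbf{Universal quantification.}
Let $M\models\forall y\,\psi(p,y)$, and suppose that no $n$ works. For every $n$, choose $p_n$ whose Archimedean $n$-pattern is that of $p$, and choose $y_n$ with $(\NS,L)\not\models\psi(p_n,y_n)$. Fix a non-principal ultrafilter on the indices, to which ``almost all'' refers.

Call a form $g=\alpha y-\ell(p)$ with $\alpha\neq0$ \emph{critical} if its values $g_n=g(p_n,y_n)$ have two properties. They exceed each standard number for almost all $n$. And for almost all $n$, they have lower Archimedean level than all infinite values $h(p_n)$ with $h\in H_n$.

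\emph{Case 1: no form is critical.} Fix $N$. A finite value of a form at $(p_n,y_n)$ must then be bounded for almost all $n$. So almost all $(p_n,y_n)$ have the same $N$-pattern $\Pi_N$. Apply Lemma~\ref{lem:extend} from $\NS$ to $M$, with $N'$ so large that $H_{N'}$ contains forms of all levels of $p$. Condition (b) holds for almost all $n$, since otherwise some form would be critical. So some $(p,y)$ in $M$ has pattern $\Pi_N$.

Having a given pattern is a conjunction of countably many first-order formulas. By saturation, a single $y$ realizes all $\Pi_N$. Since $M\models\psi(p,y)$, the induction hypothesis gives $N$ such that all points with Archimedean pattern $\Pi_N$ satisfy $\psi$ in $(\NS,L)$. This contradicts the choice of the $y_n$.

\emph{Case 2: a form $g$ is critical.} Put
\[\psi'(p,c)=\exists y\,(g(p,y)=c\wedge\psi(p,y)),\]
and let $X$ be the set that $\psi'$ defines in $\Z$. The proposition holds for $\psi'$ by the cases already treated. Call $c$ \emph{admissible} if it is congruent to $-\ell(p)$ modulo $\alpha$. Then $M\models\psi'(p,c)$ for all standard admissible $c$. On the other hand, $\psi'(p_n,g_n)$ fails in $(\NS,L)$.

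Call a point $q$ in $\NS$ \emph{balanced} if its sky patterns are the patterns of $p$ and there is a number $\kappa$, lying $\ll$ all infinite levels of $q$, such that $|h(q)|\le\kappa|h'(q)|$ for all forms $h,h'$ of the same infinite level. We derive a contradiction in three steps.

(1) \emph{If $q$ is balanced and $c$ is standard and admissible, then $(q,c)\in\st X$.} Take $n$ for $\psi'(p,c)$ from the proposition. Consider integer points $q$ with the residues, finite values and signs of the $n$-pattern of $p$. For each $\kappa\in\N$ there is $f(\kappa)$ such that $(q,c)\in X$ whenever the following holds for $h,h'\in H_n$:
\begin{itemize}
\item $|h(q)|\le\kappa|h'(q)|$ if they have the same infinite level at $p$;
\item $f(\kappa)(|h(q)|+1)\le|h'(q)|$ if $h$ has lower level than $h'$ at $p$.
\end{itemize}
Otherwise saturation would give a point outside $\st X$ with the Archimedean $n$-pattern of $(p,c)$. Transfer this statement to $\NS$. Balanced points meet its conditions, because $f$ is standard.

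(2) \emph{There are a balanced $q$ and an infinite admissible $e>0$, lying $\ll$ all infinite levels of $q$, with $(q,e)\notin\st X$.} Decompose $(p_n,g_n)$ as in \eqref{eq:dec} for the Archimedean scale. Multiply its parts $v_j$ by positive numbers $\mu_j\equiv1$ with $(p_n,g_n)\ll\mu_1\ll\mu_2\ll\cdots$. The resulting point $(q_n,e_n)$ has the same Archimedean patterns, and these are also its sky patterns.

Suppose $(q_n,e_n)\in\st X$. Apply the proposition for $\psi'$ to an $\omega$-saturated elementary extension of $(\NS,\lesssim,\st R)$. It shows that $(q_n,e_n)$ satisfies $\psi'$ in $(\NS,L)$. Then so does $(p_n,g_n)$, which is false. Hence $(q_n,e_n)\notin\st X$.

The requirements on $q,e,\kappa$ form a set of at most $2^{\aleph_0}$ first-order conditions. As $g$ is critical, any finitely many of them are met by some $(q_n,e_n)$ with a finite $\kappa$. Saturation gives the claim.

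(3) \emph{The point $(q,e)$ is a dilation of a point of $\st X$.} We may assume that $\kappa$ is infinite. Write $q=q_0+v_1+\dots+v_k$ for the sky scale, and let $N_j=\|v_j\|$. Choose numbers $N'_j$ with
\[\kappa,e\ll N'_1\ll N_1\ll N'_2\ll N_2\ll\cdots ,\]
and put $\lambda_j=N_j/N'_j$. Choose integer vectors $\tilde v_j\in V_j$ with $\tilde v_j\equiv v_j$ and $\|\tilde v_j-v_j/\lambda_j\|\ll N'_1$. Let $\tilde q=q_0+\sum_j\tilde v_j$. Up to standard factors, a form of level $j$ has absolute value between $N'_j/\kappa$ and $N'_j$ at $\tilde q$. So $\tilde q$ is balanced, with $\kappa^2$ in place of $\kappa$.

By (1), we have $(\tilde q,c)\in\st X$ for all standard admissible $c$. By saturation, there is an infinite $\tilde c>0$ with $\tilde c\equiv e$, $\tilde c\ll e$ and $(\tilde q,\tilde c)\in\st X$. Now $(q,e)$ is a dilation of $(\tilde q,\tilde c)$, with factors $e/\tilde c\le\lambda_1\le\dots\le\lambda_k$.

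By Proposition~\ref{prop:dil}, statement (3) contradicts statement (2).
\end{proof}

\subsection{The Decision Procedure}

\begin{thm}\label{thm:equiv}
For a positive sentence $\varphi$ over net sets, the following are equivalent.
\begin{enumerate}
\item[(i)] $\varphi$ is true.
\item[(ii)] $\mathcal T\cup\{\varphi\}$ is consistent.
\item[(iii)] $\varphi$ is true after each net set is replaced by some finite union of its certified linear sets.
\end{enumerate}
\end{thm}
\begin{proof}
If $\varphi$ is true, then $(\NS,\lesssim,\st R)$ is a model of $\mathcal T\cup\{\varphi\}$. If this theory is consistent, it has an $\omega$-saturated model. Proposition~\ref{prop:key} then gives $(\NS,L)\models\varphi$, and (iii) follows from \eqref{eq:compact} and transfer. Finally, (iii) implies (i) because $\varphi$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:closure}, the cost atoms are effectively net sets. We run two searches in parallel. The first enumerates finite unions of certified linear sets and decides the resulting Presburger sentences. The second enumerates the first-order consequences of $\mathcal T$ and looks for $\neg\varphi$. This is possible by Lemma~\ref{lem:gap}. By Theorem~\ref{thm:equiv} and the completeness theorem, the first search succeeds exactly if $\varphi$ is true, and the second exactly if it is false.
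\end{proof}

\section{Negation and Quantification over Stacks}\label{sec:limits}

Theorem~\ref{thm:main} excludes negated reachability atoms, and it quantifies over stacks only existentially, inside an atom. Known undecidability results show that both restrictions are needed.

\begin{prop}
The following problems are undecidable.
\begin{enumerate}
\item[(i)] Truth of sentences with one negated reachability atom, even for nets without stack and resources.
\item[(ii)] Bounded reachability from all configurations $(w,0)$ with $w$ in a given regular set, even for nets with one place and no resource counter.
\end{enumerate}
\end{prop}
\begin{proof}
The sentence $\forall\bar y\,(\neg R_1(\bar y)\vee R_2(\bar y))$ expresses inclusion of two Petri net reachability sets, which is undecidable \cite{Hack}.

For (ii), universality is undecidable for nondeterministic one-counter automata whose counter makes at most one reversal \cite{Iba}. Such a counter can be simulated by a place that must be empty at the end. The control guesses when the counter returns to zero and leaves it untouched afterwards. Keep the control state on top of the stack, and read the input by popping it. Then the automaton is universal exactly if the accepting configuration is reachable for every input on the stack.
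\end{proof}

Thus Theorem~\ref{thm:main} and the theorem of \cite{LL} are incomparable. The latter allows universal quantification over regular sets of stacks but has no places, and the two features cannot be combined. Our theorem does allow universal quantification over stacks of the shape $w_1^*\cdots w_s^*$, since a net can build them from a marking.

\section{Conclusion}\label{sec:conclusion}

We proved that \FORR{}, and with it bounded reachability, can be evaluated over the markings of systems that combine recursion, parallelism and resources. More generally, quantifier alternation over reachability in pushdown Petri nets is decidable as long as reachability is used positively. Every true positive sentence already holds for a semilinear part of the behaviour of the nets.

Some questions remain. The algorithm consists of two enumerations and gives no complexity bound. In particular, we do not know whether alternation makes the problem harder than reachability. Moreover, Section~\ref{sec:logic} uses only the closure under intersection with Presburger sets, Theorem~\ref{thm:wqo}, and Propositions~\ref{prop:poly} and~\ref{prop:nopumps}, besides the ability to enumerate runs and embeddings. It therefore applies to every model with these properties, and it would be interesting to know which further amalgamation systems \cite{ASSZ} have them.

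\end{document}
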